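# The Complexity of Persuasion Through Simulation Beyond Binary Actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Bayesian persuasion when the sender may query a simulator of the receiver $K$ times before committing to a messaging policy. Harris, Immorlica, Lucier and Slivkins solved this problem for two actions and totally ordered receiver types, and asked for algorithms with more actions. We determine its complexity for a fixed number of states and actions and $T$ types with arbitrary beliefs and utilities. A policy within $\epsilon$ of optimal can be computed in time $T^{O(\log(\log T/\epsilon))}$, and an optimal policy in time $T^{O(\log T)}$. These exponents are tight up to constant factors under Gap-ETH and ETH, already with 12 states, 9 actions and receivers who differ only in their beliefs. In particular, Gap-ETH rules out a polynomial-time approximation scheme. A slightly larger budget removes the obstacle: in polynomial time we match the best $K$-query policy using $(1+\eta)K$ queries, or come within $\epsilon$ of it using $K+O(\log K\cdot\log(K/\epsilon))$ queries.

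## 1 Introduction

In Bayesian persuasion [KG11], a sender who observes the state of the world commits to a policy for revealing information about it, and a receiver then acts. The best policy depends on the receiver's beliefs and preferences, which the sender rarely knows. She can often test messages first, on a focus group or on a learned model of the receiver. Harris, Immorlica, Lucier and Slivkins [HILS23] formalize such tests as queries to a *simulation oracle*, and ask how a sender should spend a budget of $K$ queries.

They give a polynomial-time algorithm for two actions and types that are ordered on a line. In that setting every query is a threshold, the sender always knows an interval of types, and dynamic programming applies. The structure disappears when a customer chooses among several products, or when customers disagree along more than one dimension. A query can then split the types in several ways, and what the sender knows depends on her entire history. Designing exact or approximate algorithms for three or more actions is left open in [HILS23].

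**Our model and results.** We keep the model of [HILS23] and drop all ordering assumptions. There are $d$ states, $n$ actions and $T$ types, and each type has its own belief and utility function. The sender's utility is arbitrary in $[0,1]$. We treat $d$ and $n$ as constants. Some such restriction is needed, since otherwise the problem is NP-hard to approximate even with no queries [CCMG20]. Let $\mathrm{OPT}_K$ be the best expected utility attainable with $K$ queries.

| Guaranteed utility | Queries used | Running time | Matching lower bound |
|---|---|---|---|
| $\mathrm{OPT}_K$ | $K$ | $T^{O(\log T)}$ | under ETH |
| $\mathrm{OPT}_K-\epsilon$ | $K$ | $T^{O(\log(\log T/\epsilon))}$ | under Gap-ETH, for $1/T\le\epsilon\le\epsilon_0$ |
| $\mathrm{OPT}_K$ | $(1+\eta)K$ | polynomial for fixed $\eta$ | |
| $\mathrm{OPT}_K-\epsilon$ | $K+O(\log K\cdot\log(K/\epsilon))$ | polynomial in $T$ and $1/\epsilon$ | |

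The algorithms are in Theorem 3.7 and the lower bounds in Theorem 4.1. For small constant $\epsilon$, the complexity is therefore $T^{\Theta(\log\log T)}$. The lower bounds hold in the multi-action model of [HILS23, Section 4.2], where all types share one utility function. The algorithms extend to continuous type distributions given by samples.

The algorithms rest on one fact: the receiver's responses to any $N$ messages can be inferred from $O(\log N)$ queries about other messages. This bounds the useful budget by $O(\log T)$, regardless of the bit complexity of the instance. It also lets the sender *shorten her history*. After any $L$ queries, $O(\log L)$ more lead to a state of knowledge that a constant number of responses describe. Such states play the role that intervals play in [HILS23].

The lower bound uses instances in which every query is needed for a binary search. Each query can also select the vertices of a graph that lie on a line. This packs $m$ clauses of a formula into $O(m/\log m)$ queries.

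The constants in our exponents grow as $n^{O(d)}$, so our results classify the problem and are not practical algorithms. They do not subsume [HILS23], which handles many states under its ordering assumptions.

### 1.1 Additional Related Work

**Persuading an unknown receiver.** Privately informed receivers are studied in [KMZL17], and online persuasion in [CCMG20]. Other work learns a fixed unknown receiver through repeated play [BBC+24, LL24, VT26], or learns an optimal commitment from best responses [LCM09, PSTZ19]. These papers bound regret or the number of samples needed to approach the full-information optimum. We compete with the best use of a given budget, which may be far too small to learn the receiver.

**Inferring labels.** For one hyperplane and unrestricted queries, inferring $N$ labels from $O(\log N)$ queries is the point location problem [Mei93, HKLM20]. Proceeding in rounds that each infer a constant fraction of the labels is a standard method [KLMZ17]. Wang and Dughmi [WD26] implement it through convexity for halfspaces in the plane. We need several labels, ties, and queries confined to a simplex, and we obtain this from Matoušek's partition theorem [Mat92].

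**Searching over decision trees.** Blanc, Lange, Qiao and Tan [BLQT21] learn decision trees in almost polynomial time by keeping polylogarithmically many candidate tests at each node. Our approximation scheme has the same outline. Its candidates come from Dudley's packing argument [Dud78].

## 2 Setting and Background

There is a set $\Omega$ of $d\ge2$ states, a set $[n]$ of actions, and a set $\mathcal T$ of $T$ types. The receiver's type $t$ is drawn with probability $P(t)>0$, and the state is then drawn from her belief $p_t$. The utilities are $u_R(\omega,t,a)\in\mathbb R$ and $u_S(\omega,t,a)\in[0,1]$. All of these numbers are rational and given explicitly.

We identify a message with the vector $x\in\mathbb R^\Omega_{\ge0}$ of its probabilities in each state. A *messaging policy* is a finite family of messages that sum to the all-ones vector $\mathbf 1$. Let
$$w^R_{t,a}(\omega)=p_t(\omega)u_R(\omega,t,a),\qquad w^S_{t,a}(\omega)=p_t(\omega)u_S(\omega,t,a).$$
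The *response* $a_t(x)$ of type $t$ is the action that maximizes $\langle w^R_{t,a},x\rangle$. Ties are broken in favor of the sender, that is, by $\langle w^S_{t,a},x\rangle$, and then toward the lowest index. The message contributes $g_t(x)=\langle w^S_{t,a_t(x)},x\rangle$ to the sender's utility.

**Querying the oracle.** A query is a nonzero vector $x\ge0$, and the oracle returns $a_t(x)$ for the realized type. Responses do not change when $x$ is scaled, so we may take $x$ in the simplex $\Delta$. A *$K$-query policy* is a decision tree of depth at most $K$, with a query at each internal node and a messaging policy at each leaf. Its *value* is the sender's expected utility, and $\mathrm{OPT}_K$ is the largest value. A $K$-query policy is *$\epsilon$-optimal* if its value is at least $\mathrm{OPT}_K-\epsilon$.

**Notation.** Logarithms are in base 2. The notation $O(\cdot)$ hides dependence on $d$ and $n$, and running times omit a factor polynomial in the input length. We assume $T\ge4$, $K\ge1$ and $\epsilon\le1/2$. For $S\subseteq\mathcal T$, let $S[x,a]=\{t\in S:a_t(x)=a\}$. Two types *agree on* a set of queries if they respond identically to each of them.

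### 2.1 Preliminaries

The response of a type is determined by the signs of the at most $n^2$ linear forms $\langle w^R_{t,a}-w^R_{t,a'},x\rangle$ and $\langle w^S_{t,a}-w^S_{t,a'},x\rangle$. Each set $\{x:a_t(x)=a\}$ is convex, because lexicographic inequalities are preserved by convex combinations.

The forms of any $m$ types, together with the coordinate hyperplanes, cut $\Delta$ into $(2m)^{O(1)}$ relatively open faces. For $m=T$, compute in polynomial time a set $X_0$ with one point from each face. Then $X_0$ contains all vertices of this subdivision, and every query receives the same responses as some member of $X_0$.

Let $U(S,k)$ be the maximum, over $k$-query policies, of $\sum_{t\in S}P(t)\cdot(\text{sender's utility against }t)$. Thus $\mathrm{OPT}_K=U(\mathcal T,K)$, and
$$U(S,k)=\max_{x\in X_0}\sum_aU(S[x,a],k-1).\tag{1}$$
Running an optimal policy for $S$ on other sets of types shows that
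$$U(S',k)\ge U(S,k)-P(S\setminus S'),\qquad \sum_jU(S_j,k)\ge U(S,k)\tag{2}$$
for every set $S'$ and every partition $(S_j)$ of $S$.

## 3 Equilibrium Computation

We first solve the problem with no queries. We then prove the inference property and use it to build a dynamic program. At each leaf our policies message optimally given the sender's posterior. An $\epsilon$-optimal output is thus an approximate equilibrium of the meta-game in [HILS23].

### 3.1 Optimal Messaging Policy

The following is the usual concavification argument [KG11].

**Proposition 3.1.** *For any $S\subseteq\mathcal T$, a messaging policy that attains $U(S,0)$ and has at most $d$ messages can be computed in polynomial time.*

*Proof.* Write a message as $x=\sum_y\lambda_yy$, a nonnegative combination of the vertices of its face. For each type $t$, the action $a_t(x)$ remains a best response at every such vertex. The tie-breaking rule therefore gives $\sum_y\lambda_yg_t(y)\ge g_t(x)$, so splitting the message does not hurt the sender. It suffices to maximize $\sum_{y\in X_0}\lambda_y\sum_{t\in S}P(t)g_t(y)$ subject to $\sum_y\lambda_yy=\mathbf 1$ and $\lambda\ge0$. A basic optimal solution has at most $d$ nonzero variables. ∎

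### 3.2 Inferring Many Responses from Few Queries

A hyperplane *crosses* a set if it meets the set without containing it. We use the following theorem.

> **Partition theorem** [Mat92]. For each $d\ge2$ there is a constant $c_d\ge1$ with the following property. Let $X\subset\mathbb R^d$ have $N$ points, and let $2\le s<N$ be an integer. Then $X$ can be partitioned into classes $X_i$ with $s\le|X_i|<2s$, each contained in a relatively open simplex $\sigma_i$ (possibly lower-dimensional or unbounded), so that every hyperplane crosses at most $c_d(N/s)^{1-1/d}$ of the simplices.

**Lemma 3.2.** *There is a constant $b_0=b_0(d,n)$ such that every finite $X\subset\Delta$ has a set $Y\subset\Delta$ of at most $b_0$ queries with this property: for every type $t$, there is a set of at least $|X|/2$ members of $X$ on which $t$ agrees with every type that agrees with it on $Y$.*

*Proof.* Let $N=|X|$ and $r=\lceil(4c_dn^2)^d\rceil$. If $N<2r$, take $Y=X$. Otherwise apply the partition theorem with $s=\lfloor N/r\rfloor$, so that $r\le N/s\le2r$. There are at most $2r$ classes.

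Each $\sigma_i$ is defined by equations and at most $d+1$ strict inequalities. Tighten each of these to a weak inequality that $X_i$ still satisfies, and intersect with $\Delta$. This gives a polytope $\Pi_i$ with $X_i\subseteq\Pi_i\subseteq\sigma_i\cap\Delta$ and at most $2^{2d+1}$ vertices. Let $Y$ consist of the vertices of all the $\Pi_i$.

Fix a type $t$. The simplices crossed by its at most $n^2$ hyperplanes have classes of total size at most
$$n^2\cdot c_d(N/s)^{1-1/d}\cdot2s\le N/2.$$
On any other $\sigma_i$, type $t$ has a constant response $a$. A type that agrees with $t$ on $Y$ responds $a$ at all vertices of $\Pi_i$. By convexity, it responds $a$ throughout $X_i$. ∎

Define an adaptive procedure $\mathrm{Infer}(X)$ as follows. Ask the queries of a set $Y$ given by Lemma 3.2. Delete from $X$ every query on which all types in $\mathcal T$ with the observed responses agree. Repeat until $X$ is empty. We may take $Y\subseteq X_0$, and we find it in polynomial time by trying all subsets of size at most $b_0$ in a fixed order. The procedure is deterministic, and it ignores whatever the sender knew before it started.

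**Proposition 3.3.** *$\mathrm{Infer}(X)$ makes at most $b_0(1+\log|X|)$ queries, and any two types with the same transcript agree on $X$. Consequently, there is a computable $K_0=O(\log T)$ with $\mathrm{OPT}_K=\mathrm{OPT}_{K_0}$ for all $K\ge K_0$.*

*Proof.* Each round deletes at least half of $X$, and deletes only queries whose responses are determined. After $\mathrm{Infer}(X_0)$, the sender knows the response to every query. She can then run any policy without the oracle. ∎

This also relates simulation to the partition queries of [HILS23]. Suppose that beliefs and the sender's utility do not depend on the type. Then a query that reveals which of $R\ge2$ arbitrary sets contains the type can be replaced by $O(\log R)$ simulation queries with no loss. The sender infers the responses to the at most $dR$ messages used by the $R$ optimal messaging policies, and picks the best of these policies.

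### 3.3 Near-Optimal Querying Policies

**Shortening the history.** A *cell described by $X$* is a nonempty set of the form $\{t\in\mathcal T:a_t(x)=a_x\text{ for all }x\in X\}$. Fix a constant $m_0$ such that $b_0(1+\log N)\le N/2$ for all $N>m_0$. A description is *short* if it consists of at most $m_0$ queries from $X_0$, together with their responses. There are $T^{O(1)}$ short descriptions.

**Lemma 3.4 (Reset).** *Let $S$ be a cell described by $X\subseteq X_0$, with $|X|=N$. In polynomial time one can compute a decision tree of depth $O(\log(N+1))$ that partitions $S$ into cells with short descriptions.*

*Proof.* If $N\le m_0$, do nothing. Otherwise run $\mathrm{Infer}(X)$ on a type $t\in S$, and let $X'$ be the set of queries it makes. Any type in $\mathcal T$ that agrees with $t$ on $X'$ produces the same transcript. It therefore agrees with $t$ on $X$ and lies in $S$. So the set of types consistent with the entire history is a cell described by $X'$ alone.

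Repeat with $X'$ in place of $X$ until the description is short. The first pass makes $O(\log N)$ queries, and each later pass makes at most half as many as the pass before it. ∎

**Reducing the number of candidate queries.** The *distance* between two queries on $S$ is the probability, under $P$ conditioned on $S$, that a type responds to them differently.

**Lemma 3.5.** *For any nonempty $S$ and $\delta\in[0,1)$, one can compute in polynomial time a set $\mathrm{Net}(S,\delta)\subseteq X_0$ of size $\min\{T,2/\delta\}^{O(1)}$ that has a member within distance $\delta$ of every query.*

*Proof.* Greedily choose a maximal subset of $X_0$ whose pairwise distances exceed $\delta$. Its size $M$ is at most $|X_0|$. Suppose $\delta>0$ and $M\ge2$, and draw $m=\lceil2\ln M/\delta\rceil$ types from $S$. Since $\binom M2(1-\delta)^m<1$, some such sample distinguishes every pair of chosen queries. These queries then lie in different faces of the subdivision defined by the sample. Hence $M\le(2m)^{O(1)}$, which gives $M\le(2/\delta)^{O(1)}$. ∎

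**The dynamic program.** We divide the budget into blocks of $L$ queries, search exhaustively inside each block, and reset between blocks.

> **Algorithm 1: $\mathrm{Search}(S,k,j)$.** The cell $S$ is given by a description, $k$ queries of the budget remain, and $j$ remain in the current block.
>
> 1. If $k=0$, return an optimal messaging policy for $S$.
> 2. Otherwise, if $j=0$, apply Lemma 3.4 to $S$. Continue in each resulting cell $S'$ with $\mathrm{Search}(S',k,L)$. The queries of the reset are not charged to $k$.
> 3. Otherwise, for each $x\in\mathrm{Net}(S,\delta)$, form the policy that asks $x$ and continues with $\mathrm{Search}(S[x,a],k-1,j-1)$ after each possible response $a$. Return the best of these policies.
>
> Start with $\mathrm{Search}(\mathcal T,K,L)$. Store and reuse the results of all calls with $j=L$.

**Lemma 3.6.** *For $1\le L\le K$, Algorithm 1 returns a policy of value at least $\mathrm{OPT}_K-K\delta$. The policy makes at most $K+O\big((\lceil K/L\rceil-1)\log(2L)\big)$ queries. The running time is $K^{O(1)}\min\{T,2/\delta\}^{O(L)}$.*

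*Proof.* We show by induction that $\mathrm{Search}(S,k,j)$ earns at least $U(S,k)-k\delta P(S)$ from the types in $S$. Step 1 is exact, and step 2 preserves the bound by the second inequality in (2). In step 3, let $x^*$ attain the maximum in (1), and let $x$ be a member of the net within distance $\delta$ of it. The first inequality in (2) gives
$$\sum_aU(S[x,a],k-1)\ \ge\ U(S,k)-\sum_aP\big(S[x^*,a]\setminus S[x,a]\big)\ \ge\ U(S,k)-\delta P(S).$$
The recursive calls lose at most $(k-1)\delta P(S)$ in total.

Each path contains at most $\lceil K/L\rceil-1$ resets, each applied to a description of size at most $m_0+L$. This gives the bound on queries.

Every stored call has a short description, so there are $K\cdot T^{O(1)}$ of them. Each one generates $\min\{T,2/\delta\}^{O(L)}$ calls before the next stored calls are reached. Each call takes polynomial time, since every tree we build has at most $T$ leaves. ∎

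**Putting it all together.**

**Theorem 3.7.** *Fix the numbers of states and actions. There are deterministic algorithms that compute:*

*(a) an $\epsilon$-optimal $K$-query policy in time $T^{O(\log(\log T/\epsilon))}$, and an optimal one in time $T^{O(\log T)}$;*

*(b) for any fixed $\eta>0$, a policy of value at least $\mathrm{OPT}_K$ with at most $(1+\eta)K$ queries, in polynomial time;*

*(c) a policy of value at least $\mathrm{OPT}_K-\epsilon$ with $K+O(\log(2K)\log(2K/\epsilon))$ queries, in time polynomial in the input length and $1/\epsilon$.*

*Proof.* By Proposition 3.3 we may replace $K$ with $\min\{K,K_0\}$, so $2^K\le T^{O(1)}$. We then apply Lemma 3.6.

For (a), take $L=K$, so that there are no resets. With $\delta=\epsilon/K$ the running time is $(2K/\epsilon)^{O(K)}$, and with $\delta=0$ it is $T^{O(K)}$.

For (b), take $\delta=0$ and $L=\min\{K,L_\eta\}$, where the constant $L_\eta$ is large enough that a reset costs at most $\eta L_\eta$ queries.

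For (c), take $\delta=\epsilon/K$ and $L=\lceil K/\log(2K/\epsilon)\rceil$. There are at most $\log(2K/\epsilon)$ resets on any path. The running time is $(2K/\epsilon)^{O(L)}=2^{O(K)}(2K/\epsilon)^{O(1)}$. ∎

### 3.4 Continuous Types

Now let the type distribution be arbitrary. Suppose that the algorithm can sample a type's belief and utilities, and can do arithmetic on them at unit cost.

**Corollary 3.8.** *With probability $0.99$, one can compute an $\epsilon$-optimal $K$-query policy in time $(2K/\epsilon)^{O(K)}$. With the extra queries of Theorem 3.7(c), the time is $2^{O(K)}\epsilon^{-O(1)}$.*

*Proof.* Rescaling the messages of a messaging policy is a linear program with $d$ equality constraints, so $d$ messages per leaf suffice. Consider all policies with $O(K)$ queries and at most $d$ messages per leaf. This class contains the outputs of both algorithms.

Such a policy has $2^{O(K)}$ real parameters. Whether its utility against a given type exceeds a given threshold is determined by the signs of $2^{O(K)}$ affine functions of these parameters. Counting sign vectors bounds the pseudo-dimension of the class by $2^{O(K)}$. By uniform convergence [Hau92], $2^{O(K)}\epsilon^{-O(1)}$ samples estimate all values to within $\epsilon/4$, with probability $0.99$. Run the algorithms of Theorem 3.7 on the sample with accuracy $\epsilon/2$. ∎

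## 4 Matching Lower Bounds

We use two standard hypotheses about 3-CNF formulas with $m$ clauses.

- **ETH** [IPZ01]: for some $\delta>0$, satisfiability cannot be decided in time $2^{\delta m}$.
- **Gap-ETH** [Din16, MR17]: for some $\delta,\gamma>0$, no algorithm running in time $2^{\delta m}$ distinguishes satisfiable formulas from formulas in which every assignment violates at least $\gamma m$ clauses. By the linear-size reduction of [PY91], we may assume that each variable occurs a bounded number of times.

Call $h:\mathbb N\to\mathbb N$ *regular* if it is nondecreasing, computable in polynomial time, and satisfies $h(2\nu)\le2h(\nu)$.

**Theorem 4.1.** *There are constants $c,\epsilon_0,C_0>0$ for which the following holds. Consider instances with 12 states and 9 actions, in which all types share a utility function and the sender earns 1 from one action and 0 from the others.*

*(a) Under Gap-ETH, no algorithm finds an $\epsilon_0$-optimal policy in time $T^{c\log\log T}$.*

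*(b) Let $h$ be regular, with $C_0\log\nu\le h(\nu)\le\nu$ for large $\nu$, and let $\epsilon=2^{-h(\lceil\log T\rceil)}$. Under ETH, no algorithm finds an $\epsilon$-optimal policy in time $T^{c\log(1/\epsilon)}$. In particular, no algorithm finds an optimal policy in time $T^{c\log T}$.*

Part (a) matches Theorem 3.7(a) for $(\log T)^{-O(1)}\le\epsilon\le\epsilon_0$. Part (b) matches it for smaller $\epsilon$, down to $1/T$.

*Proof sketch.* Each type has a numerical *address*, and the sender is paid only if she finds it exactly. Binary search falls one query short, so it finds about half of the addresses. Each query can also *touch* some vertices of a graph. For types associated with an edge, touching an endpoint reveals the missing bit. For types associated with a vertex, touching that vertex wastes the query. The net gain from touching a vertex set $V'$ is proportional to $|V'|-e(V')$, where $e(V')$ counts the edges inside $V'$. The maximum of this quantity is the independence number $\alpha(G)$.

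The rest of this section proves the following reduction. Appendix A derives Theorem 4.1 from it.

Let $G=(V,E)$ have $N$ vertices, none of them isolated. A *placement* puts each vertex $v$ at a point $(\xi_v,\zeta_v)\in[Z]^2$, where $Z\le3N$. A line $\zeta=a\xi+b$ is *admissible* if $a\in\{0,\dots,Z\}$ and $b\in[Z]$.

**Lemma 4.2.** *Given $G$, a placement and $\ell\in[N]$, one can construct in time $2^\ell N^{O(1)}$ an instance as in Theorem 4.1 with $T\le2^\ell N^{O(1)}$. There are numbers $\sigma$ and $\Gamma\ge1/(10|E|)$, computable from $G$ and $\ell$, such that:*

*(i) $\mathrm{OPT}_K\le\sigma+\Gamma(\alpha(G)+1/4)$.*

*(ii) If the vertices lying on some $\ell$ admissible lines form an independent set $I$, then $\mathrm{OPT}_K\ge\sigma+\Gamma(|I|-1/4)$.*

### 4.1 The Construction

Set
$$K=\ell+\lceil\log(5|E|)\rceil,\qquad H=2^{K+1},\qquad J=60(K+1)|E|,$$
$$\beta=\frac1{20JZ^4},\qquad M=\frac{5H}{\beta^2},\qquad\kappa=\frac1{10^4|E|HZ^4}.$$

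**Types.** A type is a tuple $(u,v,\lambda,\theta)$, with vertices $u,v$, a multiplier $\lambda$, and an address $\theta\in[2H-1]$. Types are grouped into *elements*, each of which has one type per address.

- Each edge $\{u,v\}$, ordered arbitrarily, is an element of mass 1. Its multiplier is $\lambda=1$ for odd $\theta$ and $\lambda=1/2$ for even $\theta$.
- For each vertex $v$ and $j\in[J]$ there is a *trap* $(v,j)$ of mass $2(\deg v-1)/J$. Its types are $(v,v,\lambda_j,\theta)$, where $\lambda_j=(1+2\beta)^j\le2$.

The total mass is $W\le5|E|$. The prior chooses an element in proportion to its mass, and then a uniform address. Types of probability zero are omitted.

**Beliefs.** There are two states named 0 and 1, and two blocks of five states each. A type's belief is proportional to the following weights. State 0 has weight 1, and state 1 has weight $1+\kappa\theta$. Block 1 has weights
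$$\kappa\cdot(\zeta_u^2,\ \xi_u^2,\ \xi_u,\ \lambda\xi_u\zeta_u,\ \lambda\zeta_u),$$
and block 2 has the same weights with $v$ in place of $u$. Let $\bar p$ be uniform on $\{0,1\}$. Every belief is within $\ell_1$-distance
$$\tau:=\kappa(2H+20Z^2)\le\frac1{400|E|}$$
of $\bar p$.

**Utilities.** For a query $x$, write $y_{c,i}=\kappa x_{c,i}$ for its rescaled coordinates in block $c\in\{1,2\}$. Define
$$C_c(v)=x_0+y_{c,1}\zeta_v^2+y_{c,2}\xi_v^2+y_{c,3}\xi_v,\qquad B_c(v)=y_{c,4}\xi_v\zeta_v+y_{c,5}\zeta_v,$$
$$D(\theta)=\frac{x_1(1+\kappa\theta)-x_0}{\kappa}.$$
For a type $(u,v,\lambda,\theta)$, evaluate $B_1,C_1$ at $u$ and $B_2,C_2$ at $v$. Put
$$\phi_c=\lambda B_c-C_c,\qquad\psi_c=\lambda B_c-(1+\beta)C_c,\qquad A=\sum_c(\lambda B_c+C_c-x_0).$$
Up to a positive normalizing factor, the receiver's expected utilities are as follows, with actions listed in index order.

| lo | hi | lo$_1$, lo$_2$ | hi$_1$, hi$_2$ | jam$_1$, jam$_2$ | buy |
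|---|---|---|---|---|---|
| $-D$ | $D$ | $-D+\phi_c$ | $D+\phi_c$ | $D+M\psi_c$ | $x_0/3-\kappa A$ |

Each entry is a linear combination of the products $(\text{weight of }\omega)\cdot x_\omega$, with coefficients that do not depend on the type. So the table defines a single utility function for all types. The sender earns 1 exactly when the receiver buys. All numbers have $N^{O(1)}$ bits.

**The guessing game.** In this auxiliary game the sender makes $K+1$ queries, and she wins as soon as a response is buy. The *score* of a strategy is the sum, over elements, of the element's mass times the number of its addresses on which she wins. Her probability of winning is the score divided by $(2H-1)W$. Set
$$\sigma=\frac{H-1}{2H-1},\qquad\Gamma=\frac H{(2H-1)W}.$$
Then $\Gamma\ge1/(10|E|)$ and $\tau\le\Gamma/40$.

### 4.2 Bounding Every Policy

Say that a query *touches* $v$ if $B_c(v)>C_c(v)$ for some $c$. Call the responses lo, hi and buy *plain*.

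**Lemma 4.3.** *Fix a query.*

*(a) All types that buy have the same address.*

*(b) For fixed $(u,v,\lambda)$, at most two responses other than buy occur as $\theta$ varies.*

*(c) If neither endpoint of an edge is touched, all types of that edge give plain responses.*

*(d) The traps of each vertex $v$ can be labeled quiet, jammed or exceptional, as follows. The types of a quiet trap give plain responses. The types of a jammed trap all give the same response, which is not buy. At most three traps of $v$ are exceptional. If $v$ is touched, none of its traps is quiet.*

*Proof.* (a) Buying requires $|D|\le x_0/3-\kappa A$. If $x_0=0$, this forces $x=0$. So buying requires $x_0>0$ and $|D|\le x_0/3$. If two addresses satisfied this, subtracting would give $x_1\le2x_0/3$. But $D\ge-x_0/3$ gives $x_1\ge x_0(1-\kappa/3)/(1+2\kappa H)>2x_0/3$.

(b) The best action among lo, lo$_1$ and lo$_2$ does not depend on $\theta$. Neither does the best among hi, hi$_c$ and jam$_c$.

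(c) Here $\psi_c\le\phi_c\le0$ for both $c$, and ties favor the plain responses.

(d) Label $(v,j)$ quiet if $\phi_1,\phi_2\le0$. Its responses are plain as in (c), and this case cannot occur if $v$ is touched. Label $(v,j)$ exceptional if $C_c<\lambda_jB_c<(1+2\beta)C_c$ for some $c$. This holds for at most one $j$ per block.

Consider any remaining $j$. Some block has $\phi_c>0$. Every such block has $\psi_c\ge\beta C_c$, and hence $\phi_c=\psi_c+\beta C_c\le2\psi_c$. Writing $\Phi_j=\max_c\phi_c$ and $\Psi_j=\max_c\psi_c$, we obtain
$$\Psi_j\ge\beta x_0,\qquad0<\Phi_j\le2\Psi_j.$$
No type of this trap buys, since $x_0>0$ and $|D|\le x_0/3$ would imply $D+M\Psi_j>x_0/3$. The two candidate actions from (b) have utilities $-D+\Phi_j$ and $D+M\Psi_j$. Let $\Lambda_j=M\Psi_j-\Phi_j>0$. The response is then independent of $\theta$ unless
$$-\Lambda_j/2\in[D(1),D(2H-1)].\tag{3}$$

If (3) holds, then $D(1)<0$. So $x_1<x_0$, and the interval has length less than $2Hx_0$. For two remaining indices $j<j'$ we have $\Psi_{j'}\ge(1+2\beta)\Psi_j$, and therefore
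$$\Lambda_{j'}-\Lambda_j\ge\big((M-2)(1+2\beta)-M\big)\Psi_j\ge\beta M\Psi_j\ge5Hx_0.$$
Thus (3) holds for at most one $j$. Label it exceptional, and label the other remaining traps jammed. ∎

*Proof of Lemma 4.2(i).* We first pass to the guessing game. At a leaf of a $K$-query policy with messages $x^1,x^2,\dots$, the sender's utility against $t$ is at most
$$\tau+\sum_i\langle\bar p,x^i\rangle\,\mathbf 1\{a_t(x^i)=\text{buy}\}.$$
The numbers $\langle\bar p,x^i\rangle$ sum to 1. Use as the last query the message with the largest mass of buyers at that leaf. The resulting strategy wins with probability at least the policy's value minus $\tau$. So it suffices to show that every strategy has score at most $(H-1)W+H(\alpha(G)+1/10)$.

Fix a strategy, extended arbitrarily to unreachable histories. Say that a node has *height* $k$ if $k$ queries remain, including its own. By Lemma 4.3(a,b) and induction, for fixed $(u,v,\lambda)$ the sender wins on at most $2^k-1$ addresses at or below a node of height $k$.

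The *main tree* consists of the nodes reached by the responses lo and hi only. It is a complete binary tree with $H-1$ nodes. A uniformly random root-to-leaf path in it visits a given node of height $k$ with probability $2^k/H$. Let $V'$ be the set of vertices touched along this path.

*Edges.* Fix an edge $e$. Call a main node *first* if it touches an endpoint of $e$ and none of its ancestors does. By Lemma 4.3(c), the types of $e$ stay in the main tree until they buy or reach a first node. Each main node that is not at or below a first node wins at most one address. A first node of height $k$ has $2^k-1$ main nodes at or below it. It leads to at most $2(2^k-1)$ wins, because $e$ has two multipliers. So the number of wins for $e$ is at most
$$H-1+\sum_{\text{first nodes}}2^k=H-1+H\Pr[V'\text{ meets }e].$$

*Traps.* Fix a trap, and now call a main node *first* if the trap is not quiet there but is quiet at all its ancestors. A first node of height $k$ leads to at most $2^k-1$ wins. If the trap is jammed there, its types all move to one child without buying, so there are at most $2^{k-1}-1$ wins. The number of wins for the trap is therefore at most
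$$H-1-\frac H2\Pr[\text{the path has a first node, and the trap is jammed there}].$$
Fix a path and a vertex $v\in V'$. Every trap of $v$ has a first node on the path. At most $3(K+1)$ of these traps are exceptional anywhere on the path, and the others are jammed at their first node.

*Total.* The number of edges meeting $V'$ is $\sum_{v\in V'}\deg v-e(V')$. Summing over elements, the score is at most
$$(H-1)W+H\,\mathbb E\Big[\sum_{v\in V'}\deg v-e(V')-\Big(1-\frac{3(K+1)}J\Big)\sum_{v\in V'}(\deg v-1)\Big].$$
The expression in brackets is at most $|V'|-e(V')+6(K+1)|E|/J$. Deleting one endpoint of each edge inside $V'$ shows that $|V'|-e(V')\le\alpha(G)$. The last term equals $1/10$. ∎

### 4.3 A Good Policy from an Independent Set

*Proof of Lemma 4.2(ii).* To *guess $z$*, set $x_0=1$ and $x_1=1/(1+\kappa z)$, so that $D(\theta)=(\theta-z)/(1+\kappa z)$. A guess *without a line* has $y=0$. A guess *with the line $\zeta=a\xi+b$* has, in both blocks,
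$$(y_{c,1},\dots,y_{c,5})=\big(1,\ a^2,\ 2ab,\ (2+\beta)a,\ (2+\beta)b\big)/b^2.$$
In that case
$$\frac{B_c(v)}{C_c(v)}=\Big(1+\frac\beta2\Big)\Big(1-\frac{(\zeta_v-a\xi_v-b)^2}{\zeta_v^2+(a\xi_v+b)^2}\Big).$$
The ratio equals $1+\beta/2$ on the line. Off the line it is at most $(1+\beta/2)(1-1/(5Z^4))$. This is less than $1/\lambda_J$, because $(1+\beta/2)\lambda_J\le e^{1/(8Z^4)}$. Also $A\le40Z^4$, so the utility of buying lies in $(0,1/3]$, while $|D(\theta)|\ge1/2$ for $\theta\ne z$.

We will use lines only with even guesses $z$. The responses are then as follows.

- An edge type with odd address and an endpoint on the line has $\phi_c>0>\psi_c$ in that endpoint's block. It responds lo$_c$ if $\theta<z$ and hi$_c$ if $\theta>z$.
- A trap type whose vertex is on the line has $\psi_c\ge\beta$ and $\phi_c\le2\psi_c$. Since $(M-2)\beta>4H\ge2|D|$, it responds jam$_1$.
- Every other type has $\phi_1,\phi_2<0$. It responds lo, buy or hi according to whether $\theta<z$, $\theta=z$ or $\theta>z$.

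In the main tree, the sender performs binary search on the interval $(0,2H)$. Her $i$-th query uses the $i$-th line if $i\le\ell$, and no line otherwise. A node of height $k$ has an open interval of length $2^{k+1}$ and guesses its midpoint. So the main tree guesses all $H-1$ even addresses.

Suppose she leaves the main tree at a node of height $k$. She spends the remaining $k-1$ queries on a binary search without lines, over $2^{k-1}-1$ addresses. After lo$_c$ or hi$_c$, she takes these from the $2^{k-1}$ odd addresses in the indicated half of the interval. After jam$_1$, she takes any $2^{k-1}-1$ addresses in the interval.

We now count wins. The $i$-th query is made at $2^{i-1}$ main nodes, each of height $k=K+2-i$.

- Every edge wins its $H-1$ even addresses. If an endpoint first lies on line $i$, the edge also wins $2^{i-1}(2^k-2)\ge H-2^\ell$ odd addresses.
- A trap of a vertex outside $I$ wins $H-1$ addresses. If its vertex first lies on line $i$, it wins $2^{i-1}\cdot2^{k-1}=H/2$ fewer.

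Since $I$ is independent, exactly $\sum_{v\in I}\deg v\le|E|$ edges meet it. The score is therefore at least
$$(H-1)W+(H-2^\ell)\sum_{v\in I}\deg v-H\sum_{v\in I}(\deg v-1)\ \ge\ (H-1)W+H\big(|I|-\tfrac1{10}\big),$$
where we used $2^\ell|E|\le H/10$.

To obtain a $K$-query policy, run this strategy for $K$ queries. Let $z$ be the address already found, if there is one, and otherwise the final guess. Commit to the two messages $x$ and $\mathbf 1-x$, where $x$ guesses $z$ without a line. A type with address $z$ receives $x$ with probability at least $1-\tau$, and then buys. The value is at least $\sigma+\Gamma(|I|-1/10)-\tau$. ∎

**Remark 4.4.** Theorem 4.1 also holds when types share a belief and differ in their utilities. Give every type the belief $\mu$ of one fixed type, and the utility $u_R(\omega,a)p_t(\omega)/\mu(\omega)$. Responses are unchanged, and every value changes by at most $2\tau$. The bounds of Lemma 4.2 have room for this change.

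## 5 Conclusions and Future Research

With a fixed number of states and actions, near-optimal use of a simulator takes slightly more than polynomial time, and a small increase in the budget makes polynomial time sufficient.

Several questions remain. We do not know the smallest numbers of states and actions for which Theorem 4.1 holds. We also do not know how many extra queries a polynomial-time algorithm needs. One extra query makes our hard instances easy, while Theorem 3.7(c) uses $O((\log\log T)^2)$ for constant $\epsilon$. Finally, our inference procedure relies on exact responses, and it would be useful to extend it to noisy simulators.

## A Technical Appendix

The next lemma lets one query select logarithmically many vertices of an unknown solution.

**Lemma A.1.** *Fix $\gamma\in(0,1)$, and let $m$ be large. Given $3m$ vertices partitioned into triples, one can list placements in time $2^{O(\log^2m)}$ with the following property. For every set $I^*$ containing one vertex of each triple, some listed placement has $O(m/\log m)$ admissible lines that pass through at least $(1-\gamma/2)m$ vertices of $I^*$ and through no vertex outside $I^*$.*

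*Proof.* Let $s=\lfloor\frac12\log_3m\rfloor$, $Q=\lceil m/s\rceil$ and $Z=6Q+2$. Assign the triples to distinct sites $(i,y)\in[s]\times\{0,\dots,Q-1\}$. Fill the unused sites with dummy triples, each with an arbitrary chosen vertex. There are $m'=sQ\le2m$ sites.

Given a function $f$ from sites to $\mathbb Z_3$, place vertex $e\in\{0,1,2\}$ of the triple at $(i,y)$ at the point
$$\big(i,\ 3(y+Q+1)+((e+f(i,y))\bmod3)\big).$$
We list the placements for all $f$ in a $2s$-wise independent uniform family of size $m^{O(s)}$. Polynomials of degree less than $2s$ over a field of characteristic 3 with between $m'$ and $3m'$ elements, followed by a linear map onto $\mathbb Z_3$, give such a family.

Fix $I^*$. Color each site by the height, modulo 3, of its chosen vertex. For a random $f$ in the family, the colors are uniform and $2s$-wise independent.

A *cyclic line* is a set $\{(i,(ai+y_0)\bmod Q):i\in[s]\}$, where $0\le a<\lfloor Q/s\rfloor$ and $0\le y_0<Q$. If all its sites have color $\chi$, then the two admissible lines
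$$\zeta=3a\xi+3(y_0+1)+\chi,\qquad\zeta=3a\xi+3(y_0+Q+1)+\chi$$
together pass through exactly the chosen vertices of these sites. This holds because $0\le ai+y_0<2Q$. So it suffices to cover most sites by few monochromatic cyclic lines.

Each site lies on $\lfloor Q/s\rfloor$ cyclic lines. No two of them share another site, since $0<|(a-a')(i-i')|<Q$ for $a\ne a'$ and $i\ne i'$. The events that these lines are monochromatic are therefore pairwise independent. The number of monochromatic lines through a site, which we call its *degree*, has mean
$$\mu=\lfloor Q/s\rfloor3^{1-s}=\Omega(\sqrt m/\log^2m)$$
and variance at most $\mu$. Call a site *poor* if its degree is less than $\mu/2$. By Chebyshev's inequality, this has probability at most $4/\mu$. By Markov's inequality, some $f$ has at most $16m'/\mu$ poor sites and total degree at most $4m'\mu$. Fix such an $f$.

Repeatedly choose a monochromatic cyclic line that has at least $\gamma s/64$ uncovered sites. This stops after at most $64m'/(\gamma s)$ choices. At the end, every monochromatic line has less than a $\gamma/64$ fraction of its sites uncovered. So the uncovered sites have total degree at most $\gamma m'\mu/16$, and at most $\gamma m'/8\le\gamma m/4$ of them are not poor. For large $m$, there are also at most $\gamma m/4$ poor sites. ∎

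In both proofs below, we compute the value of a returned policy by running it on every type.

**Proof of Theorem 4.1(a).** Take a Gap-ETH formula with $m$ clauses and bounded occurrences. Repeat literals so that each clause has exactly three. Form the usual graph [Kar72], with a triangle for each clause and an edge between any two complementary literals. Then $N=3m$, $|E|=O(m)$, and $\alpha(G)$ is the largest number of simultaneously satisfiable clauses.

Apply Lemma 4.2 to every placement listed by Lemma A.1, with $\ell=O(m/\log m)$ equal to the bound in that lemma. If the formula is satisfiable, some instance has
$$\mathrm{OPT}_K\ge\sigma+\Gamma\big((1-\gamma/2)m-1/4\big).$$
If every assignment violates at least $\gamma m$ clauses, every instance has
$$\mathrm{OPT}_K\le\sigma+\Gamma\big((1-\gamma)m+1/4\big).$$
Since $\Gamma=\Omega(1/m)$, these bounds differ by more than a positive constant $\epsilon_0$. So $\epsilon_0$-optimal policies distinguish the two cases.

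Each instance has $\log T=O(m/\log m)$, and hence $\log T\cdot\log\log T=O(m)$. An algorithm with running time $T^{c\log\log T}$ would solve all the instances in total time $2^{O(cm)+o(m)}$. For small $c$, this contradicts Gap-ETH. ∎

**Proof of Theorem 4.1(b).** We use the standard grouping of clauses [CHKX06]. Take a formula with $m$ clauses and an integer $g\ge\log m$. Split the clauses into $k=\lceil m/g\rceil$ groups of size at most $g$. For each group, create two vertices for every assignment to its variables that satisfies all its clauses. If some group has no such assignment, reject. Join two vertices if they belong to the same group or their assignments are inconsistent. Then $N\le2m8^g\le2^{5g}$. Moreover $\alpha(G)=k$ if the formula is satisfiable, and $\alpha(G)\le k-1$ otherwise.

Place the vertices at $(1,1),\dots,(1,N)$, so that each is alone on a horizontal line. Apply Lemma 4.2 with $\ell=k$. The instance has $T\le2^kN^{a}$ for an absolute constant $a$. The bounds on $\mathrm{OPT}_K$ in the two cases differ by $\Gamma/2\ge1/(20N^2)\ge2^{-15g}$.

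It remains to choose $g$. Let $A_1=\max\{16,10a\}$ and $C_0=4A_1$. Let $\nu$ be the least power of two with $\nu h(\nu)\ge8A_1m$. Regularity gives $\nu h(\nu)\le32A_1m$. Since $h(\nu)\le\nu$, we have $\nu\ge\sqrt m$, and so $h(\nu)\ge2A_1\log m$. Set $g=\lfloor h(\nu)/A_1\rfloor$, which is at least $\log m$. For large $m$,
$$k\le\frac{2A_1m}{h(\nu)}+1\le\frac\nu2,\qquad N^a\le2^{5ag}\le2^{\nu/2}.$$
Thus $T\le2^\nu$, and we split types into identical copies until $T=2^\nu$. Then $\epsilon=2^{-h(\nu)}\le2^{-16g}$ is smaller than the gap, so an $\epsilon$-optimal policy decides satisfiability.

The construction takes time $2^{O(\nu)}=2^{o(m)}$, and $T^{c\log(1/\epsilon)}=2^{c\nu h(\nu)}\le2^{32cA_1m}$. For small $c$, this contradicts ETH. The statement about optimal policies is the case $h(\nu)=\nu$. ∎
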